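\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pp}{\mathinner{\ldotp\ldotp}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\lrp}{\mathit{lrp}}
\newcommand{\ans}{\mathit{ans}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\enc}[1]{\langle #1\rangle}

\begin{document}

\title{Suffix Trees Cannot Be Built in Real Time:\\
Tight Worst-Case Bounds for On-Line Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the worst-case time per symbol of online suffix tree construction. Amir, Franceschini, Grossi, Kopelowitz, Lewenstein and Lewenstein achieved $O(\log n)$ time over any ordered alphabet. Later algorithms reached $O(\log\log n)$ over small alphabets, and it has remained open whether constant time is possible. We prove that it is not. Every online construction needs $\Omega(\log\log n)$ time for some symbol, already for binary texts. Together with the known algorithms, this gives the tight bound $\Theta(\log\sigma+\log\log n)$ for $\sigma$ distinct symbols accessed by comparisons.

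The lower bound holds in the cell-probe model, with unlimited space and with randomization. It applies even if the algorithm only reports the length of the longest repeat at the growing end of the text. If the reports may lag $D$ symbols behind the input, the time per symbol is still $\Omega(\log\log n/\log(D+2))$. Constant time therefore forces a lag of $(\log n)^{\Omega(1)}$ symbols. Further applications concern longest repeating suffixes and online suffix sorting.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A text that arrives as a stream has to be indexed while it grows, and the relevant cost is the time spent between two consecutive symbols. For suffix trees the text is taken to grow at its left end, so that each symbol adds one leaf and at most one internal node. Weiner's algorithm~\cite{Weiner} finds the place of the new leaf in constant amortized time over a fixed alphabet, but a single symbol may cost linear time. An algorithm works in \emph{real time} if every symbol costs $O(1)$. The search for real-time indexing goes back to the 1970s~\cite{Slisenko}.

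Amir et al.~\cite{AFGKLL} gave a construction with $O(\log n)$ worst-case time per symbol, for a text of length $n$ over any ordered alphabet. Their bound is tight when the number $\sigma$ of distinct symbols is polynomial in $n$, by reduction from sorting. For smaller alphabets it has been lowered several times. Breslauer and Italiano~\cite{BI} obtained $O(\log\log n)$ for constant $\sigma$, and Kucherov and Nekrich~\cite{KN17} extended this to $\sigma\le\log^{1/4}n$. For integer alphabets, Kopelowitz~\cite{Kop} obtained expected time $O(\log\log n+\log\log\sigma)$ for each symbol. Fischer and Gawrychowski~\cite{FG} obtained $O(\log\log n+(\log\log\sigma)^2/\log\log\log\sigma)$ deterministically. The term $\log\log n$ appears in all these bounds, and in the online string algorithms built on them~\cite{KK}.

A second line of work reaches real time by giving up the current suffix tree. Pattern queries can be supported with constant time per text symbol over fixed alphabets~\cite{AN,KN17}. Very recently, Kucherov and Nekrich~\cite{KN26} achieved this over integer alphabets, with high probability. Their index buffers $\Theta(\log n)$ symbols and stores only part of the topology of the tree. These results leave open the complexity of the suffix tree itself.

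The $\log\log n$ term comes from predecessor searches, which are known to need that much time in general~\cite{PT06,PT07}. This does not yield a lower bound for suffix trees over a fixed alphabet. A key reaches the algorithm one symbol at a time, so the algorithm can work on it while it is being spelled out. Indeed, for a \emph{static} text, a transition table of linear size follows the longest match of a stream in constant time per symbol. Cell-probe lower bounds are known for other problems on streams of bits~\cite{CJS}, but they are amortized, and Weiner's algorithm excludes an amortized bound here. To our knowledge, no superconstant lower bound was known for any fixed alphabet.

In this paper we prove an $\Omega(\log\log n)$ lower bound for binary texts. Let $\lrp(T)$ be the length of the longest prefix of $T$ that occurs at least twice in $T$. This is the string depth at which the newest leaf is attached. Our bound holds for any algorithm that reports this one number after each symbol. We obtain the following results.
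\begin{enumerate}
\item There is no real-time suffix tree construction over any alphabet with at least two symbols. The suffix tree algorithms of~\cite{BI,KN17} are optimal, and so is that of~\cite{Kop} for alphabets of polynomial size.
\item In the comparison setting of~\cite{AFGKLL}, the worst-case time per symbol is $\Theta(\log\sigma+\log\log n)$ for all $2\le\sigma\le n$. The upper bound follows from~\cite{FG}. Our contribution is the matching lower bound.
\item A short buffer does not restore real time. Reporting $\lrp$ with constant time per symbol requires a lag of $(\log n)^{\Omega(1)}$ symbols.
\end{enumerate}

The hard text lists many independent sets of keys, in epochs of rapidly decreasing size. It is followed by one long string that poses a search problem in many epochs at once. Only the last few symbols tell which of these searches determines $\lrp$. The algorithm has no time to do all the searches, and it learns too late which one is needed. The main difficulty is that a hard search key must be correlated with the keys of its epoch, which might reveal the relevant epochs early. We rule this out by classifying memory cells according to how often they are probed.

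Several tools are borrowed. The division into epochs is the chronogram method of Fredman and Saks~\cite{FS}. The static bound that we need is a variant of the predecessor bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT06,PT07}. We prove it in full, using their method of eliminating probes by publishing cells, with a sampling step in the spirit of message compression~\cite{CR}. Random samples of cells are also a standard device~\cite{PTW}. The new part is the reduction to binary texts.

Section~\ref{sec:general} proves the lower bound, assuming the static bound, which is established in Section~\ref{sec:static}. Section~\ref{sec:lag} treats algorithms that lag behind the input, and Section~\ref{sec:applications} gives two applications. The tight bounds for suffix trees are derived in Section~\ref{sec:tree}.

\section{The General Technique for Binary Texts}
\label{sec:general}

We use the cell-probe model. Addresses and cell contents have $w=\log^{O(1)}n$ bits, and the initial memory is fixed. A \emph{probe} reads a cell and may overwrite it. A \emph{step} prepends one symbol to the text. It is carried out by a finite decision tree of probes, which may depend on $n$, the step number, the symbol and the random coins. All other information passes between steps through the memory. An algorithm has \emph{cost} $t\ge1$ if, on every text of length at most $n$, every step makes at most $t$ probes in expectation. A word-RAM algorithm with worst-case time $t$ per symbol has cost $O(t)$. Logarithms are binary, $\lcp$ is the length of the longest common prefix, and $n$ is assumed to be large. Put
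\[
r=\lfloor(\log\log n)/31\rfloor,\qquad a=2^r,\qquad \eps=2^{-a/4},
\]
and note that $w\le2^{a/4}$.

We first define a static search problem. Let $\ell_0=1$, and for $j\ge1$ let $b_j=2^{j+1}a$ and $\ell_j=4(b_j+\ell_{j-1})$. A random \emph{instance} of height $j$ has a set of \emph{keys} in $\bits^{\ell_j}$ and a distribution of \emph{queries} on $\bits^{\ell_j}$.
\begin{itemize}
\item At height $0$, the only key is a uniform bit. The query is its complement.
\item At height $j\ge1$, a string consists of four \emph{fields} of $b_j+\ell_{j-1}$ bits. The instance consists of a uniform $J\in\{1,2,3,4\}$, a uniform string $y$ of $J-1$ fields, and independent instances $I_\beta$ of height $j-1$, one for each $\beta\in\bits^{b_j}$. Its keys are the strings $y\beta\kappa0\cdots0$, where $\kappa$ is a key of $I_\beta$. A query is $y\beta x'\rho$, where $\beta$ is uniform, $x'$ is a query of $I_\beta$, and $\rho$ is a uniform string of $4-J$ fields.
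\end{itemize}
The answer $\ans(I,x)$ to a query $x$ is the maximum of $\lcp(x,\kappa)$ over the keys $\kappa$ of $I$. Two properties follow by induction on the height.
\begin{itemize}
\item[(P1)] The answer is less than $\ell_j$. For $j\ge1$ it equals $|y|+b_j+\ans(I_\beta,x')$, so position $\ans(I,x)+1$ lies in field $J$.
\item[(P2)] Averaged over the instance, the query is uniform in $\bits^{\ell_j}$. For $j\ge1$ it is independent of $J$.
\end{itemize}
The number of keys is $\nu_j=2^{b_1+\cdots+b_j}=2^{(2^{j+2}-4)a}$. Write $d=\ell_r$. The recurrence gives $4b_r\le d\le4^r(1+8a)\le9a^3$, and hence $4^a\nu_r\le2^{d/2}$.

A \emph{scheme} of height $j$ involves $M$ independent instances $I_1,\dots,I_M$ of height $j$ and two players, who share independent randomness $\omega$. Bob sees the instances and produces
\begin{itemize}
\item a \emph{table}, which assigns $w$-bit contents to at most $4^a\nu_jM$ addresses and leaves all other addresses empty, and
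\item a self-delimiting \emph{advice} string of expected length at most $\eps^2M$.
\end{itemize}
Alice receives the advice, a uniform index $v$, and a query $x$ of $I_v$. She makes some number $Q$ of adaptive lookups in the table and tries to output $\ans(I_v,x)$. The \emph{score} of the scheme is the expectation of the variable that equals $8^{-Q}$ if she is right, and $0$ otherwise. The following bound is proved in Section~\ref{sec:static}.

\begin{theorem}
\label{the:static}
Every scheme of height $r$ has score at most $2^{1-r}$.
\end{theorem}

In the remainder of this section we derive our main result from it.

\begin{theorem}
\label{the:main}
Suppose that an algorithm receives a binary text of length at most $n$ from right to left, and after each symbol reports $\lrp$ of the current text. If each report is correct with probability at least $2/3$, then the cost of the algorithm is $\Omega(\log\log n)$, whatever space it uses.
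\end{theorem}

Both proofs use the standard fact that short advice says little about a random one of many independent objects; compare~\cite{SV}.

\begin{lemma}
\label{lem:info}
Let $I_1,\dots,I_M$ be independent and identically distributed, and independent of $\omega$. Let $P$ be a self-delimiting string of expected length at most $\eta^2M$, which may depend on all of them. Let $v$ be an independent uniform index, and $I'$ an independent copy of $I_1$. Then $(\omega,P,v,I_v)$ and $(\omega,P,v,I')$ have statistical distance at most $\eta$.
\end{lemma}

\begin{proof}
The relative entropy of the first distribution with respect to the second is the average over $v$ of the mutual information $\mathrm{I}(I_v;\omega,P)$. By independence,
\[
\sum_v\mathrm{I}(I_v;\omega,P)\le\mathrm{I}(I_1,\dots,I_M;P\mid\omega)\le\mathrm{H}(P)\le\eta^2M.
\]
Pinsker's inequality gives the claim.
\end{proof}

\subsection{The hard text}
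\label{sub:text}

Fix an algorithm as in Theorem~\ref{the:main}, of cost $t$. We may assume $t\le r$. Set
\[
s=2ad,\quad \Delta=as,\quad K=\Delta^2,\quad G=\Delta^5,\quad L=7\Delta(G+1).
\]
Then $L=O(a^{30})$, so $L\le\log n$.

There are $G$ \emph{groups} of $a$ \emph{epochs} each. For $1\le g\le G$ and $0\le i<a$, epoch $(g,i)$ has \emph{offset} $p_{g,i}=p_g+is$, where $p_g=7\Delta g$. Its data are independent instances $I_{g,i,v}$ of height $r$, one for each $v\in\bits^{p_{g,i}}$.

For a binary string $x$, let $\enc{x}$ be obtained by writing a $0$ after every bit of $x$. Inside strings, $i$ is written with $r$ bits and $g$ with $\gamma=\lceil\log(G+1)\rceil=O(r)$ bits. Epoch $(g,i)$ prepends the \emph{record}
\[
110\,\enc{i\,g\,v\,\kappa}
\]
for every $v$ and every key $\kappa$ of $I_{g,i,v}$, in lexicographic order. The epochs arrive by \emph{decreasing} offset, so newer epochs are smaller. The length of an epoch does not depend on its data. After all epochs, we prepend the \emph{request}
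\[
110\,\enc{i\,g\,Z},\qquad Z\in\bits^L,
\]
for some epoch $(g,i)$. There are at most $Ga2^{L-6\Delta}$ records. Each of them, like the request, has at most $3L$ symbols. The whole text thus has length at most $2^L\le n$.

The \emph{window} of an epoch with offset $p$ is $Z[p+1\pp p+d]$, and its \emph{index} is $Z[1\pp p]$. We use two kinds of distributions for $Z$. In the \emph{null} distribution, $Z$ is uniform and independent of the data. In the distribution \emph{planted at $g$}, we generate $Z$ from left to right. The window of each epoch $(g,i)$ is filled with a query of $I_{g,i,v}$, where $v$ is the index generated so far. All other bits are uniform. The windows of group $g$ are disjoint and lie in $Z[p_g+1\pp p_g+\Delta]$.

\begin{lemma}
\label{lem:answer}
Let $Z$ be planted at $g$, and let $v$ and $x$ be the index and window of the requested epoch $(g,i)$. The final text $T$ satisfies
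\[
\lrp(T)=3+2\bigl(r+\gamma+p_{g,i}+\ans(I_{g,i,v},x)\bigr).
\]
\end{lemma}

\begin{proof}
The string $11$ occurs only at the start of the request and of the records, so it suffices to compare the request with the records. Those that do not begin with $110\enc{i\,g\,v}$ differ from the request within that prefix. The others list the keys of $I_{g,i,v}$. By (P1), each of these keys has a mismatch with $x$.
\end{proof}

Call the first $6\Delta$ bits of $Z$ its \emph{head}, and the other bits its \emph{tail}. Since the request arrives from right to left, it is processed in three phases: the \emph{tail phase}, the \emph{head phase}, and the \emph{selection phase}, in which $110\enc{i\,g}$ arrives. The tail phase does not depend on the head. Neither of the first two phases sees $(g,i)$.

We impose a budget of $4^a\nu_r2^p$ probes on an epoch of offset $p$, of $2^a$ probes on the tail phase, and of $K$ probes on the head phase. In the \emph{capped} execution, the rest of an epoch or phase is skipped when its budget is about to be exceeded. On any fixed input, Markov's inequality bounds the probability that this ever happens by
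\begin{equation}
\label{eq:cap}
Ga\cdot\frac{3Lt}{4^a}+\frac{2Lt}{2^a}+\frac{12\Delta t}{K}=o(1).
\end{equation}
From now on, executions are capped unless stated otherwise.

The \emph{owner} of a cell is the last epoch that wrote it, if any. Let $W_g$ be the set of cells owned by epochs of group $g$. For fixed data and coins, let $\pop(c)$ be the probability that cell $c$ is probed in the head phase when $Z$ is uniform. For $1\le g\le G+1$, define the set of popular cells
\[
H_g=\{c:\pop(c)\ge2^{2\Delta-p_g}\}.
\]
These sets increase with $g$. Since $\sum_c\pop(c)\le K$, we have $|H_g|\le K2^{p_g-2\Delta}$.

To \emph{list} a set of cells is to write down their addresses and their contents just before the request. A self-delimiting list takes at most $3w$ bits per cell, plus one bit. The budgets give three bounds.
\begin{itemize}
\item[(L1)] The cells written by epochs of offset at most $p$ can be listed in $2^{p+d}$ bits, as there are at most $2^{p+d/2+1}$ of them.
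\item[(L2)] The set $H_g$ can be listed in $2^{p_g-\Delta}$ bits.
\item[(L3)] Fix $l\ge6\Delta$ and $\rho\in\bits^{L-l}$. The cells probed in the tail phases of all strings $Z$ ending with $\rho$ can be listed in $2^{l-5\Delta}$ bits, as these strings have only $2^{l-6\Delta}$ different tails.
\end{itemize}

\subsection{Hiding the planted group}
\label{sub:hiding}

We say that group $g$ \emph{leaks} if the head phase probes a cell of $W_g\setminus H_g$ that was not probed in the tail phase. Under the null distribution most groups rarely leak, simply because $K$ is much smaller than $G$. We need a group that rarely leaks even when $Z$ is planted at that group. To find one, we bound the probability of a leak by a statistic that can be computed from short advice. By Lemma~\ref{lem:info}, such a statistic cannot detect the planting.

\begin{lemma}
\label{lem:hiding}
There is a group $g$ that leaks with probability $o(1)$ when $Z$ is planted at $g$.
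\end{lemma}

\begin{proof}
The sets $W_g$ are pairwise disjoint, and so are the sets $H_{g+1}\setminus H_g$. Let $\mathcal{E}_g$ be the event that the head phase probes a cell of $W_g\cup(H_{g+1}\setminus H_g)$. At most $2K$ of these events occur in any execution. We can therefore fix $g$ such that $\mathcal{E}_g$ has probability at most $\delta=2K/G$ under the null distribution. Here the probability is over the data, the coins and $Z$. A leak of $g$ implies $\mathcal{E}_g$.

\emph{Shadow runs.} The \emph{shadow run} on $Z$ is defined as follows. Execute the tail phase. Then take the cells of $W_g\setminus H_g$ that it did not probe, and reset them to their contents before group $g$ arrived. Finally, execute the head phase. Let $\Gamma(Z)$ be the set of cells probed in this head phase that are outside $H_g$ and were not probed in the tail phase. Then $|\Gamma(Z)|\le K$. The true run and the shadow run agree until a reset cell is probed. Hence $g$ leaks on $Z$ if and only if $\Gamma(Z)$ meets $W_g$, and without a leak the two runs make the same probes.

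Write $Z=z\rho$ with $|z|=p_g+\Delta$. Under both the null and the planted distribution, $\rho$ is uniform and independent of $z$, the data and the coins. Draw $q=2^{3\Delta}$ independent copies $\rho_1,\dots,\rho_q$ of $\rho$, and put $\Gamma_j=\Gamma(z\rho_j)$. Let $X$ be the fraction of indices $j$ for which $\Gamma_j$ meets some $\Gamma_{j'}$ with $j'\ne j$, and let
\[
Y=\frac1q\Bigl|W_g\cap\bigcup_j\Gamma_j\Bigr|.
\]
The leaking indices not counted in $X$ contribute distinct cells to $Y$. Therefore
\begin{equation}
\label{eq:leak}
\Pr\nolimits_{\rm planted}[g\text{ leaks}]\le\E_{\rm planted}\min(1,X+Y).
\end{equation}

\emph{The null distribution.} We have $\E_{\rm null}Y\le\E_{\rm null}|\Gamma_1\cap W_g|\le K\delta$. To bound $X$, suppose that $\mathcal{E}_g$ does not occur on $z\rho_1$. Then the cells of $\Gamma_1$ are probed in the true head phase, and they all lie outside $H_{g+1}$. Now fix the data, the coins, $z$ and $\rho_2,\dots,\rho_q$. A given cell $c\notin H_{g+1}$ is probed in the true head phase on $z\rho_1$ with probability at most
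\[
2^{|z|}\pop(c)\le2^{p_g+\Delta}\,2^{2\Delta-p_{g+1}}=2^{-4\Delta}.
\]
The set $\Gamma_2\cup\dots\cup\Gamma_q$ is fixed and has at most $Kq$ cells. By a union bound and symmetry, $\E_{\rm null}X\le\delta+K2^{-\Delta}$.

\emph{Passing to the planted distribution.} Form $W^*$ by keeping each cell of $W_g$ independently with probability $\lambda=2^{-2\Delta}$. Put
\[
Y^*=\frac1{\lambda q}\Bigl|W^*\cap\bigcup_j\Gamma_j\Bigr|,\qquad\Phi=\min(1,X+Y^*).
\]
Given everything except this sampling, $Y^*$ has mean $Y$ and variance at most $K/(\lambda q)=K2^{-\Delta}$. Thus $\E|Y-Y^*|\le\sqrt{K2^{-\Delta}}$ under either distribution.

Let $\omega$ consist of the coins, the data of the other groups, and $\rho_1,\dots,\rho_q$. Let $P$ consist of lists of the following sets: the cells written by groups newer than $g$; the set $H_g$; the set $W^*$; and, for each $j$, the cells probed in the tail phases of all strings ending with $\rho_j$. The string $P$ does not depend on $z$. By (L1)--(L3), its expected length is at most $5\cdot2^{p_g-\Delta}$.

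The value of $\Phi$ is determined by $(\omega,P,z)$. Indeed, $P$ suffices to simulate the tail phase on each $z\rho_j$. When the shadow head phase starts, we know the contents of the cells probed in that tail phase, of $H_g$, and of the cells written by newer groups. Every other cell holds what it held before group $g$, and $\omega$ determines this. So all the sets $\Gamma_j$ can be computed, and with them $X$ and $Y^*$.

Split the instances of group $g$ into $2^{p_g}$ \emph{bundles}, according to the first $p_g$ bits of their indices. The bundles are independent and identically distributed. A planted $z$ consists of the uniform name of a bundle, followed by $\Delta$ bits generated from that bundle. If we generate these bits from an independent copy of the bundle, then by (P2) they are uniform, and we obtain the null distribution. Lemma~\ref{lem:info}, applied to the bundles, gives $\E_{\rm planted}\Phi\le\E_{\rm null}\Phi+\sqrt{5\cdot2^{-\Delta}}$. With~(\ref{eq:leak}), the probability of a leak is at most
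\[
(K+1)\delta+K2^{-\Delta}+\sqrt{K2^{-\Delta}}+\sqrt{5\cdot2^{-\Delta}}=O(1/\Delta).\qedhere
\]
\end{proof}

\subsection{Selecting the epoch (Theorem~\ref{the:main})}
\label{sub:selecting}

Fix the group $g$ of Lemma~\ref{lem:hiding}. Plant $Z$ at $g$, and request epoch $(g,i)$ for an independent uniform $i$. Consider step $e$ of the selection phase. Given the symbols received up to and including this step, $i$ is uniform over a set whose size $N_e$ depends only on $e$. Define
\[
\tau=\sum_e\frac{5+\log N_e}{N_e}.
\]

\begin{lemma}
\label{lem:select}
We have $10\,t\tau\ge r-3$.
\end{lemma}

\begin{proof}
Consider first the uncapped execution. Call a probe of the selection phase \emph{critical} if the owner of its cell is the requested epoch. Charge $4+\log N_e$ for a critical probe in step $e$, and $1/N_e$ for any other probe in that step. Let $C$ be the total charge. The data, the coins and the symbols received so far determine the probes of step $e$. Given these, each probe is critical with probability at most $1/N_e$. Hence $\E C\le t\tau$.

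Call an outcome \emph{good} if no budget is exceeded, the report of Lemma~\ref{lem:answer} is correct, $g$ does not leak, and $C\le10t\tau$. By~(\ref{eq:cap}), Lemma~\ref{lem:hiding} and Markov's inequality, this has probability at least $2/3-1/10-o(1)\ge1/2$. Fix $i$ so that the conditional probability is at least $1/2$, and let $p=p_{g,i}$. We build a scheme of height $r$ whose $M=2^p$ instances are the data of epoch $(g,i)$.

\emph{Bob's part.} The shared randomness contains the coins of the algorithm, the data of all older epochs, and Alice's random choices below. It also contains $2^{ad}$ independent pairs $(F_j,\rho_j)$. Here $F_j$ is a random choice of data for all newer epochs, and $\rho_j$ is an independent uniform string of $L-p-d$ bits.

Bob runs the capped algorithm to the end of epoch $(g,i)$. His table holds the cells written in that epoch, with their contents at its end. The budget ensures that there are at most $4^a\nu_rM$ of them. Then, separately for each $j$, he continues the execution with $F_j$ and lists three sets: the cells written by the newer epochs, the set $H_g$, and the cells probed in the tail phases of all strings ending with $\rho_j$. These lists form the advice. By (L1)--(L3), its length is at most
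\[
2^{ad}\bigl(2^{p-s+d}+2^{p_g-\Delta}+2^{p+d-5\Delta}\bigr)\le3\cdot2^{p-(a-1)d}\le\eps^2M.
\]

\emph{Completing the input.} Alice has an index $v$ and a query $x$, and must extend them to a planted string. For given data and $Z$, let $\mu_k$ be the probability that a query of $I_{g,k,Z[1\pp p_{g,k}]}$ equals the window of epoch $(g,k)$ in $Z$. The planted probability of $Z$, given the data, is
\begin{equation}
\label{eq:density}
2^{ad-L}\prod_{k=0}^{a-1}\mu_k.
\end{equation}
Alice examines the pairs in order. She accepts pair $j$ with probability $\prod_{k\ne i}\mu_k$, evaluated for $Z=vx\rho_j$ and the newer data $F_j$. This does not require Bob's instances. She stops at the first accepted pair, and answers arbitrarily if there is none.

By (P2), the mean of $\prod_{k<i}\mu_k$ over $F_j$ is $2^{-id}$. The mean of $\prod_{k>i}\mu_k$ over $\rho_j$ is $2^{-(a-1-i)d}$, as we see by summing over the windows from right to left. Each trial thus succeeds with probability $2^{-(a-1)d}$, whatever $v$, $x$, Bob's instances and the older data are. So some pair is accepted with probability at least $1/2$. Before the test, $vx\rho_j$ has probability $2^{d-L}\mu_i$ given the data. Conditioning on acceptance multiplies the joint probabilities by $2^{(a-1)d}\prod_{k\ne i}\mu_k$, which gives~(\ref{eq:density}). Hence, given that a pair is accepted, the resulting data, coins and $Z$ have exactly the planted distribution.

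\emph{Simulating the request.} Alice simulates the three phases, using the lists of the accepted pair. She does not know which probes are critical, so she guesses. She \emph{marks} each probe in step $e$ of the selection phase independently with probability $1/(2N_e)$, and makes a table lookup exactly for the marked probes. She keeps track of the contents of all cells already probed during the request. For a cell probed for the first time, she uses the first of these sources that is available:
\begin{enumerate}
\item the lists;
\item the table, if the probe is marked and the entry is not empty;
\item the memory before epoch $(g,i)$, which she can compute herself.
\end{enumerate}
She converts the report into an answer by Lemma~\ref{lem:answer}.

Suppose that the outcome is good and that she marks exactly the critical probes. We claim that the simulation is faithful. An unlisted cell was not written by a newer epoch, so the third source is right for it unless its owner is $(g,i)$. Consider the first probe to an unlisted cell with that owner. It is not in the tail phase, whose cells are listed. It is not in the head phase, since $H_g$ is listed and there is no leak. So it is critical, and the table supplies the right content. This proves the claim.

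For a good outcome, the probability of marking correctly, multiplied by $8^{-Q}$, is
\[
\prod_{\text{critical probes}}\frac1{16N_e}\ \prod_{\text{other probes}}\Bigl(1-\frac1{2N_e}\Bigr)\ \ge\ 2^{-C}.
\]
The products range over the selection phase, and we used $1-u\ge4^{-u}$ for $0\le u\le1/2$. The score is therefore at least $\frac12\cdot\frac12\cdot2^{-10t\tau}$. By Theorem~\ref{the:static} it is at most $2^{1-r}$, and the lemma follows.
\end{proof}

It remains to bound $\tau$. During the $2\gamma$ steps that deliver $\enc{g}$ we have $N_e=2^r$, so these steps contribute $O(r^2/2^r)$. After that, $N_e$ is halved with each bit of $i$, and each power of two occurs in at most four steps. Thus
\[
\tau\le o(1)+4\sum_{k\ge0}\frac{5+k}{2^k}=O(1).
\]
Lemma~\ref{lem:select} gives $t=\Omega(r)=\Omega(\log\log n)$, which proves Theorem~\ref{the:main}.

\section{Analysis of the Static Problem}
\label{sec:static}

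We now prove Theorem~\ref{the:static}. For the induction, we let Alice decline to answer, provided that she does so before any lookup. She then scores $0$. Otherwise we say that she \emph{plays}.

\begin{lemma}
\label{lem:induction}
A scheme of height $j$ in which Alice plays with probability $\pi$ has score at most $2^{-j}\pi+(2^j-1)\eps$.
\end{lemma}

Theorem~\ref{the:static} follows, since $2^r\eps\le2^{-r}$. The lemma is trivial for $j=0$. Fix a scheme of height $j\ge1$, with advice $P$, and assume the lemma for height $j-1$. We show that Alice's first action singles out at most one field, which is unlikely to be field $J$. For any other field, her first lookup can be eliminated.

\subsection{The exceptional field}

Put $\zeta=1/(4^a\nu_j)$ and $\theta=\zeta^{-1/2}=2^{b_j-a}$. Given $(\omega,P,v)$, Alice's first action is a function of $x\in\bits^{\ell_j}$; where it is undefined, we let her decline. For $0\le k\le4$, let $f_k(c)$ be the probability that this action is a lookup at address $c$, when the first $k$ fields of $x$ are kept and the others are replaced by uniform bits. Define
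\[
h_k(c)=\max\{\zeta,f_0(c),\dots,f_k(c)\}.
\]
Both $f_k$ and $h_k$ depend on $x$ only through its first $k$ fields.

If Alice starts with a lookup at $c$, call field $k\ge1$ \emph{exceptional} when $h_k(c)>\theta h_{k-1}(c)$. At most one field is exceptional, because
\[
\theta^{-2}\le h_0(c)\le\dots\le h_4(c)\le1.
\]
If she outputs a number $o$ without any lookup, call the field containing position $o+1$ exceptional, if there is one. If she declines, no field is exceptional.

Let $J_v$ and $y_v$ be the top-level choices in $I_v$. Split the score as $S_1+S_2$, where $S_1$ comes from the outcomes in which field $J_v$ is exceptional. By (P1), only outcomes that start with a lookup contribute to $S_2$.

Suppose that $I_v$ is replaced by an independent copy, from which the query is drawn. By (P2), its value of $J$ is uniform and independent of $(\omega,P,v,x)$. The variable
\[
\mathbf{1}[\text{field $J$ is exceptional}]-\tfrac14\,\mathbf{1}[\text{Alice plays}]
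\]
then has mean at most $0$. It takes values in $[-\frac14,\frac34]$, so by Lemma~\ref{lem:info} its true mean is at most $\eps$. That is,
\begin{equation}
\label{eq:exceptional}
\Pr[\text{field $J_v$ is exceptional}]\le\pi/4+\eps.
\end{equation}

\subsection{Reducing the height (Theorem~\ref{the:static})}

We construct two schemes of height $j-1$, each on $M'=2^{b_j}M$ instances indexed by pairs $(v,\beta)$. In both, all $J_v$ and $y_v$ are drawn from the shared randomness. Bob uses them to assemble his instances into $M$ instances of height $j$, and builds the original table and advice. The table is small enough, since $\nu_jM=\nu_{j-1}M'$. Alice receives $(v,\beta)$ and $x'$. She chooses a completion $\rho$, runs the original Alice on $v$ and $x=y_v\beta x'\rho$, and subtracts $|y_v|+b_j$ from the output. For uniform $\rho$, this reproduces the original distribution.

In the first scheme, $\rho$ is uniform and Alice plays only if field $J_v$ is exceptional. Its score is $S_1$. By~(\ref{eq:exceptional}) and the induction hypothesis,
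\begin{equation}
\label{eq:s1}
S_1\le2^{1-j}(\pi/4+\eps)+(2^{j-1}-1)\eps.
\end{equation}

In the second scheme, the players also share an independent uniform $U_c\in[0,1]$ for every address $c$. For each $v$, define
\[
u_v(c)=\min\{1,\theta h_{J_v-1}(c)\},\qquad R_v=\{c:U_c\le u_v(c)\},
\]
where $h_{J_v-1}$ is evaluated for index $v$ and prefix $y_v$. Both players can compute these sets. Bob appends to the advice a list of all nonempty table entries with addresses in $\bigcup_vR_v$. An address $c$ lies in this union with probability at most
\[
\theta\zeta+\theta\sum_v\sum_{k<J_v}f_k(c),
\]
with $f_k$ evaluated for $v$ and $y_v$. The table has at most $M/\zeta$ nonempty entries, and each $f_k$ has total mass at most $1$. So the expected number of appended entries is at most $5\theta M$. The expected length of the new advice is at most
\[
\eps^2M+15w\theta M+1\le17w2^{-a}M'\le\eps^2M',
\]
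as required. Alice now knows the table at every address of $R_v$, since those that are not listed are empty.

She chooses $\rho$ so that the first lookup falls in $R_v$. Write $J=J_v$, and note that she knows the first $J$ fields of $x$. Call $c$ \emph{ordinary} if $h_J(c)\le\theta h_{J-1}(c)$. Such an address satisfies $f_J(c)\le u_v(c)$. Give each ordinary $c\in R_v$ the weight $f_J(c)/u_v(c)\le1$, and let $V$ be the total weight. Alice picks each such $c$ with probability equal to its weight divided by $\max(1,V)$, and declines with the remaining probability. She then picks $\rho$ uniformly among the completions whose first action is a lookup at $c$. She answers that lookup from the advice and continues as the original Alice.

Condition on everything except the numbers $U_c$ and these last choices. An ordinary address $c$ is picked with probability
\[
f_J(c)\cdot\E\Bigl[\frac1{\max(1,V)}\Bigm|c\in R_v\Bigr].
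\]
Let $V'$ be the total weight of the other addresses. It is independent of $U_c$ and has mean at most $1$. Also $\max(1,V)\le1+V'$. By Jensen's inequality, the displayed expectation lies between $1/2$ and $1$. Hence every completion that starts with a lookup at an ordinary address is chosen with at least half of its uniform probability, and with at most that probability. No other completion is chosen.

Thus Alice plays with probability at most $\pi$. She saves one lookup, so her score is at least $\frac12\cdot8\,S_2$. The induction hypothesis gives
\begin{equation}
\label{eq:s2}
4S_2\le2^{1-j}\pi+(2^{j-1}-1)\eps.
\end{equation}
Combining~(\ref{eq:s1}) and~(\ref{eq:s2}), we get
\[
S_1+S_2\le2^{-j}\pi+\eps+\tfrac54(2^{j-1}-1)\eps\le2^{-j}\pi+(2^j-1)\eps.
\]
This proves Lemma~\ref{lem:induction} and Theorem~\ref{the:static}.

\section{The Technique for Algorithms with a Lag}
\label{sec:lag}

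A buffer lets an algorithm spread an expensive step over later ones. We say that an algorithm has \emph{lag} $D$ if it reports $\lrp(T)$ at the latest when $D$ further symbols have been prepended to $T$. To handle a lag, we make a run of consecutive reports depend on different epochs.

\begin{theorem}
\label{the:lag}
If the algorithm of Theorem~\ref{the:main} is allowed a lag of $D$, its cost is $\Omega(\log\log n/\log(D+2))$. In particular, constant cost requires $D\ge(\log n)^{\Omega(1)}$.
\end{theorem}

\begin{proof}
Let $B$ be the least power of two with $B\ge D+2$. If $B>a$, the claim follows from $t\ge1$. Otherwise write each epoch number as $i=i_1B+i_0$, with $0\le i_0<B$ and with $i_1$ written in $r-\log B$ bits. Replace the records and the request by
\[
1\,0^{B-i_0}\,110\,\enc{i_1\,g\,v\,\kappa}
\qquad\text{and}\qquad
0^{2B}\,110\,\enc{i_1\,g\,Z}.
\]
They still have at most $3L$ symbols. The leading zeros of the request belong to the selection phase.

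We first give the replacement for Lemma~\ref{lem:answer}. Let $k=B-i_0$, and consider the text $T$ at the moment when $k$ of the leading zeros have arrived. The report for $T$ is due before the request ends. Let $p$, $v$ and $x$ be the offset, index and window of epoch $(g,i)$, and let $A=0^k110\enc{i_1\,g\,v}$. This prefix of $T$ occurs in the records of $I_{g,i,v}$.

The string $11$ still occurs only in the markers $110$. So any occurrence of $A$ other than the prefix is aligned with the marker of a record that has the same $i_1$ and $g$, and at least $k$ zeros before its marker. Such a record belongs to an epoch $(g,i')$ with $i'\le i$. If $i'<i$, its part $v\kappa$ has at most $p-s+d$ bits. The occurrence would then extend at least $2(s-d)>B+3$ symbols past the record. It would cover another $11$ or run off the text, which is impossible. Hence only the records of $I_{g,i,v}$ matter, and
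\[
\lrp(T)=|A|+2\,\ans(I_{g,i,v},x).
\]

The proofs of Lemmas~\ref{lem:hiding} and~\ref{lem:select} now apply as they stand, with this report in place of that of Lemma~\ref{lem:answer}. Only the value of $\tau$ changes. The steps up to the end of $\enc{i_1}$ contribute $O(1)$ as before. The last $2B+3$ steps have $N_e=B$, because the request does not depend on $i_0$. Thus $\tau=O(\log B)$, and Lemma~\ref{lem:select} gives $t=\Omega(r/\log B)$.
\end{proof}

\section{Applications of the Technique}
\label{sec:applications}

\subsection{Longest repeating suffixes}

For a text that grows at its right end, the longest repeating suffix is the longest suffix that occurs at least twice. Its length is the string depth of the active point in Ukkonen's algorithm~\cite{Ukkonen}. K\"oppl and Kucherov~\cite{KK} compute it in $O(\log\log n)$ worst-case time per symbol over a fixed alphabet. Reversing the text in Theorem~\ref{the:main} gives the matching lower bound.

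\begin{corollary}
Over any fixed alphabet with at least two symbols, computing the length of the longest repeating suffix online takes $\Theta(\log\log n)$ worst-case time per symbol.
\end{corollary}

\subsection{Online suffix sorting}

The framework of Amir et al.\ applies to data structures that identify the predecessor of each inserted suffix. Their own tools show that this task is as hard as computing $\lrp$. By~\cite[Theorem~1]{AFGKLL}, a sorted list of strings supports $\lcp$ queries and insertions in $O(1)$ worst-case time, provided that each insertion comes with its position and its $\lcp$ values with its neighbors.

\begin{corollary}
Suppose that an algorithm receives a binary text from right to left and, after each symbol, correctly identifies the lexicographic predecessor of the new suffix among the older ones. Then its cost is $\Omega(\log\log n)$.
\end{corollary}

\begin{proof}
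Keep all suffixes, including the empty one, in the above list, with an array of pointers to their entries. Let $cT$ be the new suffix. Its predecessor is given, and the list supplies its successor. For a nonempty neighbor $c'S$, the value $\lcp(cT,c'S)$ is $0$ if $c\ne c'$, and $1+\lcp(T,S)$ otherwise. As in~\cite{AFGKLL}, we can thus compute both values and insert $cT$ in $O(1)$ time. The larger value is $\lrp(cT)$, so Theorem~\ref{the:main} applies.
\end{proof}

\section{Online Construction of Suffix Trees}
\label{sec:tree}

An online construction maintains the suffix tree of the text followed by an endmarker, with the children of each node in sorted order. For each prepended symbol it attaches the new leaf, after splitting an edge if necessary. The string depth of the parent of this leaf is $\lrp$ of the new text.

We may assume that nodes store their string depths, since these can be added at constant cost. To do so, store one descendant leaf with each node. Also maintain the structure of Cole and Hariharan~\cite{CH}, which supports leaf insertions, edge subdivisions and lowest common ancestor queries in $O(1)$ worst-case time. Suppose that the leaf of $cT$ is attached to a new internal node. The other child of that node supplies the leaf of a suffix $cS$. The depth of the new node is one more than the depth of the lowest common ancestor of the leaves of $T$ and $S$.

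\begin{theorem}
\label{the:tree}
Let $2\le\sigma\le n$, and consider texts of length at most $n$ with at most $\sigma$ distinct symbols.
\begin{enumerate}
\item Every online suffix tree construction needs $\Omega(\log\log n)$ time for some symbol. This holds for binary texts, for expected time, and with unlimited space.
\item If symbols are accessed only by comparisons, the optimal worst-case time per symbol is $\Theta(\log\sigma+\log\log n)$. It is attained deterministically in $O(n)$ space.
\end{enumerate}
\end{theorem}

\begin{proof}
A construction reports $\lrp$ with $O(1)$ extra time per symbol, so the first claim follows from Theorem~\ref{the:main}. The suffix tree of a text of $\sigma$ distinct symbols has them in sorted order below its root. Sorting needs $\Omega(\sigma\log\sigma)$ comparisons, so one of these $\sigma$ steps makes $\Omega(\log\sigma)$ comparisons. The larger of the two lower bounds is at least half their sum.

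For the upper bound, Fischer and Gawrychowski~\cite{FG} locate the insertion point of each new suffix over the alphabet $\{1,\dots,\sigma\}$ in linear space and deterministic worst-case time
\[
O\Bigl(\log\log n+\frac{(\log\log\sigma)^2}{\log\log\log\sigma}\Bigr)=O(\log\log n+\log\sigma).
\]
Number the symbols in order of first appearance, using a balanced search tree, and run their algorithm on these numbers. Renaming the symbols changes only the order of siblings. To restore that order, keep the children of each node in a balanced search tree keyed by the original symbols. Each step performs $O(1)$ operations on these search trees, at $O(\log\sigma)$ time each.
\end{proof}

\end{document}
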